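\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Compact conformal quotients of Cahen-Wallach spaces]{A counting argument for compact conformal quotients of Cahen-Wallach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leistner and Teisseire proved that a conformal group acting properly discontinuously and cocompactly on a conformally curved Cahen-Wallach space of imaginary type consists of isometries. We give a short, self-contained proof that rests on one elementary inequality and a count of orbit points in a compact set. The same count shows, for Cahen-Wallach spaces of every type, that such a group cannot centralise, or even normalise, an essential homothety.
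\end{abstract}

\maketitle

\section{Introduction}

Apart from the spaces of constant curvature, the simply connected indecomposable Lorentzian symmetric spaces are the {\em Cahen-Wallach spaces} \cite{CW}. These are the manifolds $(\R^{n+2},g_S)$, $n\ge1$, with
\[
g_S=2\,\d v\,\d t+\la\x,S\x\ra\,\d t^2+\la\d\x,\d\x\ra ,
\]
where $(t,\x,v)\in\R\times\R^n\times\R$, the bracket is the Euclidean inner product, and $S$ is an invertible symmetric matrix. The space is of {\em imaginary type} if $S$ is negative definite, and it is {\em conformally curved} if it is not conformally flat. Kath and Olbrich \cite{KO} studied the compact quotients by groups of isometries. Leistner and Teisseire asked whether conformal groups give further compact quotients, and they showed that in imaginary type they do not. Our aim is a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{LT}}]\label{main}
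Suppose that a group $\Gamma$ of conformal transformations of a conformally curved Cahen-Wallach space of imaginary type acts properly discontinuously, and that $M=\R^{n+2}/\Gamma$ is compact. Then every element of $\Gamma$ is an isometry. Hence $g_S$ descends to a metric on $M$ that is locally isometric to $g_S$, and every conformal transformation of $M$ is an isometry of this metric.
\end{theorem}

The idea is as follows. Conformal transformations are homotheties, and they act on the coordinate $t$ by Euclidean motions. In imaginary type, a homothety $\gamma$ that shrinks the metric enough satisfies $\rho\circ\gamma\le\frac12\rho+C$ for $\rho=\|\x\|^2+|v|$. So its powers push every tube around the $t$-axis into one fixed tube. By cocompactness, infinitely many elements of $\Gamma$ shift $t$ by at most a fixed amount. If we conjugate any number of them by a high power of $\gamma$, we obtain that many points of one orbit in a fixed compact set. Proper discontinuity forbids this.

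After multiplying $\rho$ by a weight, the argument applies to every type. Throughout we set
\[
\lambda:=\begin{cases}0,&\text{if $S$ is negative definite,}\\ \sqrt{\text{largest eigenvalue of }S},&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{cone}
Let $\Gamma$ be a properly discontinuous, cocompact group of homotheties of a Cahen-Wallach space. If a homothety $\gamma$ normalises $\Gamma$ and satisfies $\gamma^*g_S=\e^{2s}g_S$ and $t\circ\gamma=t+c$, then $|s|\le\lambda|c|$.
\end{theorem}

For $\gamma\in\Gamma$ this is the bound in \cite[Theorem 4.7]{LT}. Allowing $\gamma$ to lie in the normaliser costs nothing in the proof. It gives the last claim of Theorem~\ref{main}, and it leads to the following statement.

\begin{theorem}\label{iness}
For $\Gamma$ as in Theorem~\ref{cone} there is a $\mu\in[-\lambda,\lambda]$ such that all homotheties normalising $\Gamma$ are isometries of $\e^{-2\mu t}g_S$. In particular, $\Gamma$ does not centralise an essential homothety. If the Cahen-Wallach space is conformally curved, then the conformal group of $\R^{n+2}/\Gamma$ is inessential.
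\end{theorem}

The claim about the centraliser is \cite[Theorem 1.3]{LT}. The last claim was expected in \cite{LT} and proved by Mehidi \cite{Me}, for all non-flat simply connected homogeneous plane waves. It says that these quotients give no Lorentzian analogue of Frances' counterexamples \cite{Fr} to the pseudo-Riemannian Lichnerowicz conjecture.

We know of two earlier proofs of Theorem~\ref{main}. The one in \cite{LT}, see also \cite{Te}, works with the semidirect product structure of the homothety group. It excludes cyclic groups by a result on fundamental regions from \cite{LT2}, and it excludes strict homotheties that fix a value of $t$ by a fixed point criterion. It then conjugates a strict homothety to a linear normal form, which requires solving a difference equation on each eigenspace of $S$, and finally it constructs an accumulating orbit. Mehidi \cite[Proposition 3.14]{Me} recovers the theorem in the course of a structure theory for homogeneous plane waves, where non-isometric cocompact groups do occur. That theory also uses normal forms. It goes through the possible closures of the image of $\Gamma$ in an abelian quotient $\R^2$ of the identity component of the conformal group, and some of the cases use syndetic hulls and cohomological dimension.

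Contracting group elements by conjugation is a classical device, and it is used for this problem in \cite[Proposition 4.3]{LT} and \cite[Section 3.1]{Me}. We take it from there. Our change is to count conjugates instead of making them converge. A count needs only boundedness, so it needs no normal form, no fixed points, no special treatment of cyclic groups and no information about the algebraic structure of $\Gamma$.

Section~\ref{prelim} fixes the terminology. In Section~\ref{cw} we rederive the known formula for the conformal transformations, so that we rely only on textbook facts, and we give a quick proof of the description of essential homotheties in \cite[Theorem 1.2]{LT}. Section~\ref{quot} contains the proofs of the three theorems. A reader who accepts formula (\ref{form}) needs only Lemma~\ref{actions} and Section~\ref{imag} for Theorem~\ref{main}.

\section{Preliminaries on conformal geometry and group actions}\label{prelim}

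\subsection{Conformal transformations}
A diffeomorphism $\phi$ of a semi-Riemannian manifold $(M,g)$ is {\em conformal} if $\phi^*g=\e^{2f}g$ for a function $f$. It is a {\em homothety} if $f$ is constant, and a {\em strict} homothety if this constant is not zero. A conformal transformation, or a group of them, is {\em essential} if it preserves no metric in the conformal class of $g$.

We use the following facts from \cite[Section 1.J]{Be}. Homotheties preserve the Levi-Civita connection $\nabla$ and hence the $(1,3)$-curvature tensor $R$. Conformal transformations preserve the $(1,3)$-Weyl tensor $W$. The Levi-Civita connection of $\e^{2f}g$ is
\begin{equation}\label{change}
\widehat\nabla_XY=\nabla_XY+\d f(X)Y+\d f(Y)X-g(X,Y)\nabla f .
\end{equation}

\subsection{Properly discontinuous and cocompact actions}
As in \cite{LT}, a group $\Gamma$ of diffeomorphisms of a manifold $X$ acts {\em properly discontinuously} if $X/\Gamma$ is Hausdorff and each point has an open neighbourhood $U$ with
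\begin{equation}\label{pd}
\phi(U)\cap U=\emptyset\quad\text{for all }\phi\in\Gamma\setminus\{\id\}.
\end{equation}
It acts {\em cocompactly} if $X/\Gamma$ is compact.

\begin{lemma}\label{actions}
Let $\Gamma$ act properly discontinuously and cocompactly on $X$.
\begin{enumerate}
\item There is a compact set whose $\Gamma$-translates cover $X$.
\item For each compact $D\subset X$ there is an integer $N$ such that, for every $p\in X$, at most $N$ elements of $\Gamma$ map $p$ into $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The projection $X\to X/\Gamma$ is open, so the images of finitely many relatively compact open sets cover $X/\Gamma$. Take the union of the closures of these sets.

(2) Cover $D$ by $N$ open sets satisfying (\ref{pd}). For each of them, at most one element of $\Gamma$ maps $p$ into it.
\end{proof}

\section{Conformal transformations of Cahen-Wallach spaces}\label{cw}

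\subsection{A formula for the conformal transformations}
We write $g=g_S$ and $\p_i=\p/\p x^i$, and we sum over repeated indices. The only non-zero covariant derivatives of coordinate vector fields are
\[
\nabla_{\p_t}\p_t=-(S\x)^i\,\p_i,\qquad \nabla_{\p_i}\p_t=\nabla_{\p_t}\p_i=(S\x)^i\,\p_v .
\]
Hence $\d t=g(\p_v,\cdot)$ is parallel and $\nabla\d\x=S\x\,\d t^2$. Up to symmetries, the only non-zero curvature components are $g(R(\p_i,\p_t)\p_t,\p_j)=-S_{ij}$. The Ricci tensor is $-\tr(S)\,\d t^2$, and the Weyl tensor has the same form as $R$ with $S$ replaced by its trace-free part $S_0$. If $S_0=0$, then $W$ vanishes, and so does the Cotton tensor because the Ricci tensor is parallel. Thus $S_0\neq0$ for a conformally curved space.

The next proposition is known. The isometries are described in \cite{CW,KO}, the reduction to homotheties follows from a theorem of Cahen and Kerbrat \cite[Proposition 2.1]{CK}, and the two are combined in \cite[Section 3.2]{LT}. Our proof uses a variant of the Bel-Robinson tensor.

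\begin{proposition}\label{formprop}
Every conformal transformation of a conformally curved Cahen-Wallach space is a homothety. Every homothety $\phi$ of a Cahen-Wallach space, with $\phi^*g=\e^{2s}g$, has the form
\begin{equation}\label{form}
\phi\begin{pmatrix}t\\ \x\\ v\end{pmatrix}=
\begin{pmatrix}\epsilon t+c\\ \e^sA\x+\beta(t)\\ \epsilon\big(\e^{2s}v+b-\la\dot\beta(t),\e^sA\x+\frac12\beta(t)\ra\big)\end{pmatrix},
\end{equation}
where $\epsilon=\pm1$, $b,c\in\R$, $A\in\mathbf{O}(n)$, and $\beta:\R\to\R^n$ solves $\ddot\beta=S\beta$.
\end{proposition}

\begin{proof}
For a tangent vector $Z$ put $\theta^i=\d t(Z)\,\d x^i-\d x^i(Z)\,\d t$. Then
\[
g(R(\cdot,Z)Z,\cdot)=-S_{ij}\,\theta^i\theta^j,\qquad g^{-1}(\theta^i,\theta^j)=\d t(Z)^2\,\delta^{ij}.
\]
So the square of the endomorphism $R(\cdot,Z)Z$ has trace $\tr(S^2)\,\d t(Z)^4$. Likewise the square of $W(\cdot,Z)Z$ has trace $\tr(S_0^2)\,\d t(Z)^4$. A homothety preserves the first of these quartic forms and a conformal transformation preserves the second. In both situations of the proposition we conclude that $\phi^*\d t=\epsilon\,\d t$ with $\epsilon=\pm1$, that is, $t\circ\phi=\epsilon t+c$.

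Let $\phi^*g=\e^{2f}g$. Then $\d t$ is parallel for both $g$ and $\e^{2f}g$, so (\ref{change}) gives
\[
2\,\d f\,\d t=\d t(\nabla f)\,g .
\]
Evaluating on $(\p_1,\p_1)$ shows that the right-hand side vanishes. Hence $\d f=0$, and $f$ is a constant $s$.

Now write $\phi=(\epsilon t+c,\y,w)$. Since $\phi$ preserves the line field spanned by $\p_v=\nabla t$, we have $\p_v\y=0$. Since it preserves $\nabla$, we have $\nabla\d\y=S\y\,\d t^2$. The $(\p_i,\p_j)$- and $(\p_i,\p_t)$-components of this equation say that $\y=B\x+\beta(t)$ with a constant matrix $B$. The $(\p_t,\p_t)$-component is $\ddot\beta+BS\x=SB\x+S\beta$, so $\ddot\beta=S\beta$ and $BS=SB$. The $(\p_i,\p_j)$-components of $\phi^*g=\e^{2s}g$ give $B=\e^sA$ with $A$ orthogonal. With this,
\[
0=\phi^*g-\e^{2s}g=2\,\d\big(\epsilon w-\e^{2s}v+\la\dot\beta,B\x+\tfrac12\beta\ra\big)\,\d t ,
\]
so the function in parentheses is a constant $b$.
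\end{proof}

We write $\epsilon_\phi$, $c_\phi$ and $s_\phi$ for the constants in (\ref{form}). Under composition $\epsilon$ is multiplicative and $s$ is additive, and $c$ is additive on the subgroup where $\epsilon=1$.

\subsection{Fixed points and essential homotheties}
The following result is not needed in Section~\ref{quot}. The first two implications in its proof are as in \cite{LT}. In the third, an explicit metric replaces the partition of unity used there.

\begin{proposition}[{\cite[Theorem 1.2]{LT}}]
For a strict homothety $\phi$ of a Cahen-Wallach space the following are equivalent: {\rm(1)} $\phi$ is essential; {\rm(2)} $\phi$ fixes a point; {\rm(3)} $\epsilon_\phi=-1$ or $c_\phi=0$.
\end{proposition}

\begin{proof}
Assume (3). Then $\phi$ preserves the hyperplane $t=c/2$. As $s\neq0$, both $\e^sA-\1$ and $\epsilon\e^{2s}-1$ are invertible, so we can solve the fixed point equation first for $\x$ and then for $v$. This gives (2). At a fixed point, $\phi^*$ multiplies each metric in the conformal class by $\e^{2s}\ne1$, so (2) implies (1). If (3) fails, then $\phi$ preserves $\e^{-2st/c}g$, so (1) fails.
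\end{proof}

\section{Non-existence results for compact conformal quotients}\label{quot}

\subsection{The counting argument and quotients of imaginary type}\label{imag}
Define
\[
\rho(t,\x,v):=\e^{-2\lambda|t|}\big(\|\x\|^2+|v|\big).
\]
For Theorem~\ref{main} only the case $\lambda=0$ matters, and then $\rho=\|\x\|^2+|v|$.

\begin{lemma}\label{est}
For each homothety $\phi$ there is a constant $C_\phi\ge0$ such that
\[
\rho\circ\phi\ \le\ 2\,\e^{2(s_\phi+\lambda|c_\phi|)}\rho+C_\phi .
\]
\end{lemma}

\begin{proof}
In an eigenbasis of $S$, each component of the function $\beta$ in (\ref{form}) is a combination of $\cos\omega t$ and $\sin\omega t$, or of $\e^{\pm\omega t}$ with $0<\omega\le\lambda$. So $\|\beta(t)\|$ and $\|\dot\beta(t)\|$ are at most $m:=m_0\e^{\lambda|t|}$ for some constant $m_0$. The last two entries $\y$ and $w$ of (\ref{form}) therefore satisfy
\begin{align*}
\|\y\|^2+|w|&\le\e^{2s}\big(\|\x\|^2+|v|\big)+3m\,\e^s\|\x\|+\tfrac32m^2+|b|\\
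&\le2\,\e^{2s}\big(\|\x\|^2+|v|\big)+4m^2+|b| ,
\end{align*}
where we used $3mz\le z^2+\frac94m^2$. Multiplying by $\e^{-2\lambda|\epsilon t+c|}\le\e^{2\lambda|c|}\e^{-2\lambda|t|}$ gives the claim with $C_\phi=\e^{2\lambda|c|}(4m_0^2+|b|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cone}]
The subgroup $\Gamma_+=\{\phi\in\Gamma\mid\epsilon_\phi=1\}$ has index at most two. So by Lemma~\ref{actions}(1) there is a compact set $K$ whose $\Gamma_+$-translates cover $\R^{n+2}$. Let $T$ be the maximum of $|t|$ on $K$. Infinitely many of these translates meet the non-compact hyperplane $\{t=0\}$, and hence
\[
F:=\{\phi\in\Gamma_+\mid |c_\phi|\le T\}\quad\text{is infinite.}
\]

Suppose that $|s_\gamma|>\lambda|c_\gamma|$. After replacing $\gamma$ by a suitable positive or negative power, Lemma~\ref{est} gives $\rho\circ\gamma\le\frac12\rho+C_\gamma$. By induction,
\begin{equation}\label{iterate}
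\rho\circ\gamma^k\le2^{-k}\rho+2C_\gamma\quad\text{for all }k\ge0 .
\end{equation}
Let $N$ be the integer that Lemma~\ref{actions}(2) assigns to the compact set
\[
D:=\{\,|t|\le T,\ \rho\le1+2C_\gamma\,\}.
\]
Choose distinct $\phi_0,\dots,\phi_N\in F$, and then $k\ge0$ with $2^k\ge C_{\phi_i}$ for all $i$. Put $q:=(-kc_\gamma,0,0)$. Since $\rho(q)=0$, Lemma~\ref{est} gives $\rho(\phi_i(q))\le C_{\phi_i}\le 2^k$. With (\ref{iterate}) we obtain
\[
\rho\big(\gamma^k\phi_i(q)\big)\le1+2C_\gamma,\qquad t\big(\gamma^k\phi_i(q)\big)=c_{\phi_i}\in[-T,T].
\]
Thus the $N+1$ distinct elements $\gamma^k\phi_i\gamma^{-k}$ of $\Gamma$ all map the point $\gamma^k(q)$ into $D$. This contradicts the choice of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{formprop} all conformal transformations of $\R^{n+2}$ are homotheties. If $\gamma$ is one that normalises $\Gamma$, then Theorem~\ref{cone} with $\lambda=0$ applies to $\gamma^2$ and gives $2s_\gamma=0$. So the normaliser of $\Gamma$ consists of isometries. In particular $\Gamma$ does, and $g_S$ descends to $M$. As $\R^{n+2}\to M$ is the universal covering, a conformal transformation of $M$ lifts to an element of the normaliser. It is therefore an isometry.
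\end{proof}

\subsection{The normaliser of a cocompact group}
It remains to see what Theorem~\ref{cone} implies when $\lambda$ is arbitrary.

\begin{proof}[Proof of Theorem~\ref{iness}]
Let $G$ be the normaliser of $\Gamma$ in the homothety group and let $G_+$ be its subgroup where $\epsilon=1$.

Suppose first that $G\neq G_+$. For $\sigma\in G\setminus G_+$ we have $t\circ\sigma^2=t$, so $s_\sigma=0$ by Theorem~\ref{cone}. These elements generate $G$, and we can take $\mu=0$.

Now let $G=G_+$. By Theorem~\ref{cone}, the image of the homomorphism $(c,s):G\to\R^2$ lies in the double cone $\{|s|\le\lambda|c|\}$. This cone contains no lattice of rank two, because the distance from $(0,s)$ to the cone is unbounded as $s\to\infty$. So the image lies in a line $s=\mu c$ with $|\mu|\le\lambda$. For $\gamma\in G$ this gives
\[
\gamma^*\big(\e^{-2\mu t}g_S\big)=\e^{2(s_\gamma-\mu c_\gamma)}\,\e^{-2\mu t}g_S=\e^{-2\mu t}g_S .
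\]

In both cases no element of $G$ is essential, and $G$ contains every homothety that commutes with $\Gamma$. Since $\Gamma\subset G$, the metric $\e^{-2\mu t}g_S$ descends to $\R^{n+2}/\Gamma$. In the conformally curved case, every conformal transformation of the quotient lifts to an element of $G$ by Proposition~\ref{formprop}, and so it preserves this metric.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Be}
A.~L. Besse.
\newblock {\em Einstein Manifolds}.
\newblock Springer, Berlin, 1987.

\bibitem{CK}
M.~Cahen and Y.~Kerbrat.
\newblock Transformations conformes des espaces sym\'etriques pseudo-riemanniens.
\newblock {\em Ann. Mat. Pura Appl. (4)}, 132:275--289, 1982.

\bibitem{CW}
M.~Cahen and N.~Wallach.
\newblock Lorentzian symmetric spaces.
\newblock {\em Bull. Amer. Math. Soc.}, 76:585--591, 1970.

\bibitem{Fr}
C.~Frances.
\newblock About pseudo-Riemannian Lichnerowicz conjecture.
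\newblock {\em Transform. Groups}, 20(4):1015--1022, 2015.

\bibitem{KO}
I.~Kath and M.~Olbrich.
\newblock Compact quotients of Cahen-Wallach spaces.
\newblock {\em Mem. Amer. Math. Soc.}, 262(1264), 2019.

\bibitem{LT2}
T.~Leistner and S.~Teisseire.
\newblock Fundamental regions for non-isometric group actions, 2021.
\newblock arXiv:2112.11082.

\bibitem{LT}
T.~Leistner and S.~Teisseire.
\newblock Conformal transformations of Cahen-Wallach spaces.
\newblock {\em Ann. Inst. Fourier}, 75(5):2147--2187, 2025.
\newblock Statement numbers refer to the preprint arXiv:2201.12958.

\bibitem{Me}
L.~Mehidi.
\newblock Conformal quotients of plane waves, and Lichnerowicz conjecture in a locally homogeneous setting, 2025.
\newblock arXiv:2503.08614.

\bibitem{Te}
S.~Teisseire.
\newblock Conformal group actions on Cahen-Wallach spaces.
\newblock MPhil thesis, University of Adelaide, 2021.

\end{thebibliography}
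\end{document}
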